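\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{propn}[tw]{Proposition}

\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}

\numberwithin{equation}{section}

\newenvironment{rlist}
{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
{\end{enumerate}}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\mlg}{\mathsf{M}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\Dom}{\textup{Dom}\,}

\begin{document}

\title[A short route to Markov approximations]{A short route from the Haagerup approximation property to Markov maps, Dirichlet forms and Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
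A short proof is given of the theorem of Caspers and Skalski that the Haagerup approximation property of a von Neumann algebra with a faithful normal state is witnessed by KMS-symmetric Markov maps, by an immediately $L^2$-compact Markov semigroup and by a Dirichlet form with discrete spectrum. The Markov maps are obtained by one self-adjoint rescaling on the $L^2$-space and a rank one correction, and the form is a series built from these maps.
\end{abstract}

\maketitle

The Haagerup approximation property entered the theory of finite von Neumann algebras in the work of M.\,Choda (\cite{Cho}). It asks that the identity be a limit of completely positive maps which act compactly on the $L^2$-space. For applications one wants these maps to be as well behaved as possible. In the tracial case P.\,Jolissaint made them unital and trace preserving (\cite{Jol}), and Jolissaint and F.\,Martin, following J.-L.\,Sauvageot, arranged them in a semigroup (\cite{JM}, \cite{Sau}).

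The property was extended to arbitrary von Neumann algebras by M.\,Caspers and A.\,Skalski (\cite{CS1}) and by R.\,Okayasu and R.\,Tomatsu (\cite{OT1}). Caspers and Skalski then proved in \cite{CS2} that for any faithful normal state $\varphi$ the approximating maps can be taken unital, $\varphi$-preserving and KMS-symmetric, and that they can be taken from a Markov semigroup, whose Dirichlet form then has discrete spectrum. The main obstacle is to obtain the inequalities $\Phi(1)\leq 1$ and $\varphi\circ\Phi\leq\varphi$ at the same time, since a rescaling which secures one of them tends to destroy the other. In \cite{CS2} it is overcome by passing to corners of the core, applying Jolissaint's theorem and carrying out long estimates with the holomorphic functional calculus; the same method is used for the relative property in \cite{CKSVW}. The other known approach, and the closest to ours, is that of Okayasu and Tomatsu (\cite[Section 4]{OT1}, completed in \cite{OT2}). It stays in the standard form, but treats the two inequalities separately, and involves a varying reference vector, H.\,Araki's continuity theorem for the corresponding modular operators and S.L.\,Woronowicz's theorem on self-polar forms.

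In this note we observe that the obstacle disappears if one symmetrises \emph{first} and then rescales by a \emph{self-adjoint} operator, for then the two inequalities are one and the same. Let $\Omega$ be the vector in the positive cone which represents $\varphi$ and let $T$ be a self-adjoint completely positive operator on the $L^2$-space. If $\zeta$ dominates both $\Omega$ and $T\Omega$, there is a positive contraction $a$ in the algebra with $a\zeta a=\Omega$. For $R\xi=a\xi a$ we get at once
\[ RTR\,\Omega\leq RT\,\Omega\leq R\zeta=\Omega. \]
This line replaces all the arguments just listed. The second half of the theorem is also shortened. In \cite{Sau}, \cite{JM} and \cite{CS2} the approximating operators $S_n$ are first made to commute, by means of a limit of resolvents, and only then is the semigroup constructed. We simply sum the forms $\la\xi,(I-S_n)\xi\ra$, for which commutation is irrelevant.

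The individual ingredients are known. The existence of $a$ is L.M.\,Schmitt's $L^p$-version (\cite{Sch}) of S.\,Sakai's Radon-Nikodym theorem (\cite{Sak}); we include the few lines of proof, which are due to G.K.\,Pedersen and M.\,Takesaki (\cite{PT}). Radon-Nikodym derivatives were used to adjust completely positive approximations already by U.\,Haagerup (\cite{Ha2}). Our choice of $\zeta$ occurs in \cite[Lemma 4.3]{OT1}, and a rank one correction like ours in \cite{CS2}. The series of forms imitates the construction of a proper conditionally negative definite function by C.\,Akemann and M.\,Walter (\cite{AW}), and such series were used for quantum groups by Skalski and A.\,Viselter (\cite{SV}). Our contribution is the symmetric rescaling, and the short proof which results from combining it with these ideas.

The note is organised as follows. Sections \ref{Sect=Prelim} and \ref{Sect=Def} contain standard facts and the definitions. The Markov approximations are constructed in Section \ref{Sect=Markov}. Section \ref{Sect=Equiv} shows that the various definitions agree and do not depend on the state, and Section \ref{Sect=Dirichlet} treats Dirichlet forms and semigroups. Theorems \ref{Thm=Markov}, \ref{Thm=Equiv} and \ref{Thm=Dirichlet} together contain Theorems 3.13, 4.1, 5.7 and 6.7 of \cite{CS2} (in the numbering of the preprint). Infinite weights, through which the proof in \cite{CS2} has to pass, are not needed and are not discussed.

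Throughout, as in \cite{CS2}, $\mlg$ is a von Neumann algebra with separable predual and $\varphi$ is a faithful normal state on $\mlg$.

\section{Preliminaries on the Haagerup $L^2$-space} \label{Sect=Prelim}

We refer to \cite{Terp} for the Haagerup spaces $L^p(\mlg,\varphi)$. They lie in a common $^*$-algebra of measurable operators, in which a nonsingular positive element can be cancelled from either side of an equation. Put $\Hil=L^2(\mlg,\varphi)$, with the inner product $\la\xi,\eta\ra=\textup{tr}(\xi^*\eta)$. Together with the conjugation $J\xi=\xi^*$ and the self-dual cone $\Hil_+$ of positive elements, this separable Hilbert space is the standard form of $\mlg$ (\cite{Ha1}). Inequalities between vectors refer to $\Hil_+$. A self-adjoint $\xi\in\Hil$ decomposes as $\xi_+-\xi_-$ with $\xi_\pm\in\Hil_+$ orthogonal, and for $\zeta\in\Hil_+$ we write $[0,\zeta]=\{\xi\in\Hil:0\leq\xi\leq\zeta\}$.

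Let $\Omega\in\Hil_+$ be the cyclic and separating vector representing $\varphi$, let $\Delta$ be its modular operator and $\sigma$ its modular group. The \emph{KMS embedding} is
\[ \iota:\mlg\to\Hil,\qquad \iota(x)=\Omega^{\frac12}x\Omega^{\frac12}=\Delta^{\frac14}x\Omega, \]
so that $\iota(1)=\Omega$ and $\varphi(x)=\la\Omega,\iota(x)\ra$. We use three classical facts about the cone (\cite{Ara}, \cite{Con}).
\begin{itemize}
\item[(F1)] The map $\iota$ is an injective contraction, continuous from the $\sigma$-weak to the weak topology, and $\iota(\mlg_+)$ is dense in $\Hil_+$.
\item[(F2)] For nonsingular $\zeta\in\Hil_+$ the map $x\mapsto\zeta^{\frac12}x\zeta^{\frac12}$ takes $\{x\in\mlg:0\leq x\leq1\}$ bijectively onto $[0,\zeta]$. In particular $[0,\Omega]$ spans the dense subspace $\iota(\mlg)$.
\item[(F3)] If $0\leq h\leq k$ in $L^1(\mlg,\varphi)$, then $h^{\frac12}\leq k^{\frac12}$.
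\end{itemize}
They apply equally to $M_m(\mlg)$, whose $L^2$-space is $M_m(\Hil)$, with $\Omega\otimes1_m$ in place of $\Omega$.

An operator $T\in B(\Hil)$ is \emph{completely positive} if for each $m$ its entrywise action preserves the positive cone of $M_m(\Hil)$. Such operators form a convex cone closed under products and, by self-duality, under adjoints. The operator $\xi\mapsto a\xi a^*$ is completely positive for $a\in\mlg$. So is $\xi\mapsto\la\eta,\xi\ra\eta$ for $\eta\in\Hil_+$, because $[\la\eta,\xi_{ij}\ra]$ is a positive scalar matrix whenever $[\xi_{ij}]\geq0$.

Let $\Phi:\mlg\to\mlg$ be linear. Its \emph{KMS implementation} $\Phi^{(2)}$ and its \emph{GNS implementation} are the bounded operators on $\Hil$, when they exist, given respectively by
\[ \iota(x)\mapsto\iota(\Phi(x)),\qquad x\Omega\mapsto\Phi(x)\Omega,\qquad x\in\mlg. \]
By (F1) for matrices, $\Phi^{(2)}$ is completely positive if $\Phi$ is. A positive map with $\varphi\circ\Phi\leq\varphi$ is automatically normal: if $x_i\downarrow0$ then $\varphi(\Phi(x_i))\to0$, and so $\Phi(x_i)\downarrow0$.

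\begin{deft}
A map $\Phi:\mlg\to\mlg$ is \emph{Markov} if it is normal, unital, completely positive and $\varphi\circ\Phi=\varphi$. It is \emph{KMS-symmetric} if $\Phi^{(2)}$ is self-adjoint. A \emph{symmetric $L^2$-Markov operator} is a self-adjoint completely positive $S\in B(\Hil)$ with $S\Omega=\Omega$.
\end{deft}

The following well known lemma lets us work entirely on $\Hil$.

\begin{lem}\label{Lem=Dictionary}
A symmetric $L^2$-Markov operator $S$ is a contraction, and $S=\Phi^{(2)}$ for a KMS-symmetric Markov map $\Phi$.
\end{lem}
\begin{proof}
The operator $S$ preserves $[0,\Omega]$, and its entrywise action preserves $[0,\Omega\otimes1_m]$. By (F2), $\Phi=\iota^{-1}\circ S\circ\iota$ is a well defined unital completely positive map. Moreover $\varphi(\Phi(x))=\la S\Omega,\iota(x)\ra=\varphi(x)$, so $\Phi$ is Markov. For $x\in\mlg$ the sequence $\|S^k\iota(x)\|=\|\iota(\Phi^k(x))\|$ is bounded by $\|x\|$, so $\iota(x)$ lies in the spectral subspace of $S$ for $[-1,1]$. As $\iota(\mlg)$ is dense, $\|S\|\leq1$.
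\end{proof}

\section{Three definitions of the Haagerup property} \label{Sect=Def}

Call a sequence in $B(\Hil)$ \emph{approximating} if it consists of compact operators and converges strongly to $I$. Such a sequence is bounded, by the Banach-Steinhaus theorem.

\begin{deft}
The algebra $\mlg$ has the \emph{standard form Haagerup property} (\cite{OT1}) if there is an approximating sequence of completely positive operators on $\Hil$. The pair $(\mlg,\varphi)$ has the \emph{symmetric Haagerup property} (\cite{CS2}), respectively the \emph{GNS Haagerup property} (\cite{CS1}), if there are normal completely positive maps $\Phi_n:\mlg\to\mlg$ with $\varphi\circ\Phi_n\leq\varphi$ whose KMS implementations, respectively GNS implementations, form an approximating sequence.
\end{deft}

In \cite{OT1} the first property is phrased with nets of contractions. This makes no difference: the strong topology is metrisable on bounded subsets of $B(\Hil)$, and Proposition \ref{Prop=Markov} below produces contractions. No bound on the norms $\|\Phi_n\|$ is assumed in the other two properties.

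\section{Markov approximations} \label{Sect=Markov}

We begin with the Radon-Nikodym lemma of \cite{PT} and \cite{Sch}, in the case that we need.

\begin{lem}\label{Lem=RN}
If $\zeta\in\Hil_+$ and $\zeta\geq\Omega$, then $a\zeta a=\Omega$ for some $a\in\mlg$ with $0\leq a\leq1$.
\end{lem}
\begin{proof}
As $\Omega$ is nonsingular, so is $\zeta$. We have $\zeta^{\frac12}\Omega\zeta^{\frac12}\leq\zeta^2$, so $(\zeta^{\frac12}\Omega\zeta^{\frac12})^{\frac12}\leq\zeta$ by (F3). By (F2) there is $a\in\mlg$ with $0\leq a\leq1$ and $(\zeta^{\frac12}\Omega\zeta^{\frac12})^{\frac12}=\zeta^{\frac12}a\zeta^{\frac12}$. Square this equality and cancel $\zeta^{\frac12}$ on the left and on the right.
\end{proof}

The next proposition is the heart of the note.

\begin{propn}\label{Prop=Markov}
If $\mlg$ has the standard form Haagerup property, then there is an approximating sequence of symmetric $L^2$-Markov operators.
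\end{propn}
\begin{proof}
Let $(T_n)_{n\in\bn}$ be an approximating sequence of completely positive operators. The operators $\frac12(T_n+T_n^*)$ are compact, completely positive, uniformly bounded and converge weakly to $I$. Suitable convex combinations of them converge strongly, so we may assume that each $T_n$ is self-adjoint.

\smallskip
\noindent{\bf Step 1: rescaling.} Put $\zeta_n=\Omega+(T_n\Omega-\Omega)_+$. Then
\[ \zeta_n\geq\Omega,\qquad \zeta_n\geq T_n\Omega,\qquad \|\zeta_n-\Omega\|\leq\|T_n\Omega-\Omega\|\to0. \]
Lemma \ref{Lem=RN} gives $a_n\in\mlg$ with $0\leq a_n\leq1$ and $a_n\zeta_na_n=\Omega$. The operator $R_n=a_nJa_nJ:\xi\mapsto a_n\xi a_n$ is a self-adjoint completely positive contraction, and $R_n\Omega\leq R_n\zeta_n=\Omega$. Hence $V_n=R_nT_nR_n$ is self-adjoint, compact and completely positive, and
\begin{equation}\label{Eqn=Key}
V_n\Omega\leq R_nT_n\Omega\leq R_n\zeta_n=\Omega.
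\end{equation}
Further $\|\Omega-R_n\Omega\|=\|R_n(\zeta_n-\Omega)\|\to0$. Since $a_n$ and $Ja_nJ$ are commuting positive contractions,
\[ \|(1-a_n)\Omega\|^2\leq\la\Omega,(1-a_n)\Omega\ra\leq\la\Omega,(I-R_n)\Omega\ra\to0. \]
As $\Omega$ is separating, $a_n\to1$ strongly. Therefore $R_n\to I$ and $V_n\to I$ strongly.

\smallskip
\noindent{\bf Step 2: rank one correction.} By \eqref{Eqn=Key} the vector $\eta_n=\Omega-V_n\Omega$ belongs to $[0,\Omega]$, so $\|\eta_n\|^2\leq\la\eta_n,\Omega\ra$; also $\|\eta_n\|\to0$. Put $E_n=0$ if $\eta_n=0$, and otherwise
\[ E_n\xi=\frac{\la\eta_n,\xi\ra}{\la\eta_n,\Omega\ra}\,\eta_n,\qquad\xi\in\Hil. \]
This is a self-adjoint completely positive contraction of rank at most one, and $E_n\Omega=\eta_n$. For $\xi\in[0,\Omega]$ the fraction above lies in $[0,1]$, so $\|E_n\xi\|\leq\|\eta_n\|\to0$. Such $\xi$ span a dense subspace, so $E_n\to0$ strongly. Thus $S_n=V_n+E_n$ is the required sequence.
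\end{proof}

\begin{tw}\label{Thm=Markov}
Suppose that $(\mlg,\varphi)$ has the symmetric Haagerup property, or only that $\mlg$ has the standard form Haagerup property. Then there are unital, $\varphi$-preserving, KMS-symmetric normal completely positive maps on $\mlg$ whose KMS implementations are compact and converge strongly to $I$.
\end{tw}
\begin{proof}
The first assumption implies the second, as KMS implementations of completely positive maps are completely positive. Now apply Proposition \ref{Prop=Markov} and Lemma \ref{Lem=Dictionary}.
\end{proof}

\section{Equivalence of the definitions} \label{Sect=Equiv}

It remains to compare the two implementations. This was done in \cite{OT2}, and we claim no novelty for the next lemma, which rests on the usual Gaussian averaging over the modular group. It is needed only for the statements involving GNS implementations. Put $g(z)=\pi^{-\frac12}e^{-z^2}$.

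\begin{lem}\label{Lem=Average}
Let $\Phi_n$ be normal completely positive maps on $\mlg$ with $\varphi\circ\Phi_n\leq\varphi$, whose implementations of one of the two kinds form an approximating sequence. Then the maps
\[ \wt\Phi_n(x)=\int_\br g(t)\,\sigma_t\big(\Phi_n(\sigma_{-t}(x))\big)\,dt,\qquad x\in\mlg, \]
are normal and completely positive, satisfy $\varphi\circ\wt\Phi_n\leq\varphi$, and their implementations of both kinds form approximating sequences. If $\Phi_n$ is Markov and KMS-symmetric, so is $\wt\Phi_n$.
\end{lem}
\begin{proof}
Complete positivity, the inequality (hence normality) and the last statement are clear from the formula. For $\alpha\in\{0,\frac14\}$ put $\iota_\alpha(x)=\Delta^\alpha x\Omega$, and for $X\in B(\Hil)$ and $f\in L^1(\br)$ put
\[ X[f]=\int_\br f(t)\,\Delta^{it}X\Delta^{-it}\,dt. \]
By assumption, for one value of $\alpha$ there is an approximating sequence $(X_n)_{n\in\bn}$ such that $X_n\circ\iota_\alpha=\iota_\alpha\circ\Phi_n$. Since $\Delta^{it}\circ\iota_\alpha=\iota_\alpha\circ\sigma_t$, for $x\in\mlg$ and $u\in\br$ we have
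\[ \Delta^{iu}\iota_\alpha(\wt\Phi_n(x))=\Delta^{iu}X_n[g]\,\iota_\alpha(x)=X_n[g(\,\cdot-u)]\,\Delta^{iu}\iota_\alpha(x). \]
Let $\beta\in\{0,\frac14\}$ and $s=\beta-\alpha$. As $\iota_\alpha(\mlg)\subset\Dom\Delta^s$ and $u\mapsto g(\,\cdot-u)$ is an entire $L^1(\br)$-valued function, the outer terms continue analytically to $u=-is$. This gives
\[ \iota_\beta(\wt\Phi_n(x))=X_n[f]\,\iota_\beta(x),\qquad\text{where } f=g(\,\cdot+is). \]
As $X_n$ is compact, $t\mapsto\Delta^{it}X_n\Delta^{-it}$ is norm continuous, so $X_n[f]$ is compact. Finally $\int_\br f(t)\,dt=1$, so $X_n[f]\to I$ strongly by dominated convergence.
\end{proof}

\begin{tw}\label{Thm=Equiv}
The following conditions are equivalent, and do not depend on the choice of $\varphi$:
\begin{rlist}
\item $\mlg$ has the standard form Haagerup property;
\item $(\mlg,\varphi)$ has the symmetric Haagerup property;
\item $(\mlg,\varphi)$ has the GNS Haagerup property;
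\item there is a sequence of KMS-symmetric Markov maps on $\mlg$ whose KMS implementations and GNS implementations both form approximating sequences.
\end{rlist}
\end{tw}
\begin{proof}
Clearly (iv)$\Longrightarrow$(iii). Lemma \ref{Lem=Average} gives (iii)$\Longrightarrow$(ii), and (ii)$\Longrightarrow$(i) was noted in the proof of Theorem \ref{Thm=Markov}. That theorem followed by Lemma \ref{Lem=Average} gives (i)$\Longrightarrow$(iv). Condition (i) does not involve $\varphi$, by uniqueness of the standard form.
\end{proof}

The remaining conditions of \cite[Theorem 4.1]{CS2} are implied by (iv) and imply (ii) or (iii), so they are covered as well. From now on we speak simply of the \emph{Haagerup property} of $\mlg$.

\section{Haagerup property via Dirichlet forms and Markov semigroups} \label{Sect=Dirichlet}

A quadratic form $Q:\Hil\to[0,\infty]$ is \emph{closed} if it is lower semicontinuous; its domain is the subspace on which it is finite. A closed densely defined form is given by $Q(\xi)=\|A^{\frac12}\xi\|^2$ for a unique positive self-adjoint operator $A$. We say that $Q$ has \emph{discrete spectrum} if $\Hil$ has an orthonormal basis $(e_k)$ such that
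\[ Q(\xi)=\sum_k\lambda_k|\la e_k,\xi\ra|^2,\qquad\xi\in\Hil, \]
where $0\leq\lambda_1\leq\lambda_2\leq\dots$ and $\lambda_k\to\infty$ (the last requirement is void if $\dim\Hil<\infty$). By the spectral theorem this holds if and only if the spectral subspaces of $A$ for bounded intervals are finite-dimensional, and if and only if $e^{-tA}$ is compact for all $t>0$.

\begin{deft}
A closed densely defined form $Q$ is a \emph{conservative Dirichlet form} if $Q(\Omega)=0$, $Q(\xi^*)=Q(\xi)$ for all $\xi\in\Hil$, and for self-adjoint $\xi$
\[ Q(\xi_+)\leq Q(\xi),\qquad Q(\xi_\wedge)\leq Q(\xi),\qquad\text{where }\xi_\wedge=\xi-(\xi-\Omega)_+. \]
It is \emph{completely Dirichlet} if for each $m$ the same is true of the form $[\xi_{ij}]\mapsto\sum_{i,j}Q(\xi_{ij})$ on $M_m(\Hil)$, relative to $\Omega\otimes1_m$.
\end{deft}

\begin{deft}
A \emph{KMS-symmetric Markov semigroup} is a semigroup $\{\Phi_t:t\geq0\}$ of KMS-symmetric Markov maps on $\mlg$ with $\Phi_0=\mathrm{id}$ and $\Phi_t(x)\to x$ $\sigma$-weakly as $t\to0^+$ for each $x\in\mlg$. It is \emph{immediately $L^2$-compact} if $\Phi_t^{(2)}$ is compact for all $t>0$.
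\end{deft}

As in \cite{CS2}, the two notions are linked by the general Beurling-Deny correspondence of S.\,Goldstein and J.M.\,Lindsay and of F.\,Cipriani.

\begin{tw}[\cite{GL}, \cite{Cip}]\label{Thm=BD}
The formula $\Phi_t^{(2)}=e^{-tA}$ defines a bijection between KMS-symmetric Markov semigroups on $\mlg$ and conservative completely Dirichlet forms $\|A^{\frac12}\cdot\|^2$ on $\Hil$.
\end{tw}

\begin{lem}\label{Lem=BoundedForm}
If $S$ is a symmetric $L^2$-Markov operator, then $q(\xi)=\la\xi,(I-S)\xi\ra$ is a conservative completely Dirichlet form.
\end{lem}
\begin{proof}
We have $q\geq0$ by Lemma \ref{Lem=Dictionary}. As $S$ commutes with $J$ and fixes $\Omega$, we have $q(\xi^*)=q(\xi)$, $q(\Omega)=0$ and $q(\xi\pm\Omega)=q(\xi)$. For self-adjoint $\xi$,
\[ q(\xi)=q(\xi_+)+q(\xi_-)+2\la\xi_+,S\xi_-\ra\geq q(\xi_\pm). \]
Since $\xi_\wedge=\Omega-(\xi-\Omega)_-$, it follows that $q(\xi_\wedge)=q((\xi-\Omega)_-)\leq q(\xi-\Omega)=q(\xi)$. The same argument applies to the entrywise action of $S$ on $M_m(\Hil)$.
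\end{proof}

\begin{tw}\label{Thm=Dirichlet}
The following conditions are equivalent:
\begin{rlist}
\item $\mlg$ has the Haagerup property;
\item there is a conservative completely Dirichlet form on $L^2(\mlg,\varphi)$ with discrete spectrum;
\item there is an immediately $L^2$-compact KMS-symmetric Markov semigroup on $(\mlg,\varphi)$.
\end{rlist}
\end{tw}
\begin{proof}
The equivalence (ii)$\Longleftrightarrow$(iii) follows from Theorem \ref{Thm=BD}. If these conditions hold, the maps $\Phi_{1/n}$ witness the symmetric Haagerup property.

Assume (i) and take $(S_n)_{n\in\bn}$ from Proposition \ref{Prop=Markov}. Fix a dense sequence $(\xi_j)_{j\in\bn}$ in $\Hil$. After passing to a subsequence of $(S_n)_{n\in\bn}$ we have $\|\xi_j-S_n\xi_j\|\leq2^{-n}$ whenever $j\leq n$. Define
\[ Q(\xi)=\sum_{n=1}^\infty\la\xi,(I-S_n)\xi\ra\in[0,\infty],\qquad\xi\in\Hil. \]
The form $Q$ is finite at each $\xi_j$, and it is closed, being a supremum of continuous forms. It is conservative and completely Dirichlet, since the defining relations hold term by term by Lemma \ref{Lem=BoundedForm}. Let $A$ be the associated operator.

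For $N\geq2$ the operator $K=S_1+\dots+S_N$ is compact and self-adjoint, so its spectral subspace $F$ for $(1,\infty)$ is finite-dimensional. For $\xi\in F^\perp$ we have
\[ Q(\xi)\geq N\|\xi\|^2-\la\xi,K\xi\ra\geq(N-1)\|\xi\|^2. \]
Thus the spectral subspace of $A$ for $[0,N-1)$ meets $F^\perp$ only in $0$, and so it is finite-dimensional. As $N$ is arbitrary, $Q$ has discrete spectrum.
\end{proof}

We end by noting that the semigroup is explicit, and that its Markov property can be seen without Theorem \ref{Thm=BD}. By the monotone convergence theorem for forms (\cite{Sim}), the operators $\sum_{n\leq N}(I-S_n)$ converge to $A$ in the strong resolvent sense. Hence
\[ e^{-tA}=\lim_{N\to\infty}e^{-tN}\sum_{k=0}^\infty\frac{t^k}{k!}(S_1+\dots+S_N)^k \]
strongly, and the right hand side is visibly a symmetric $L^2$-Markov operator.

\end{document}
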